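\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}
\numberwithin{equation}{section}

\title{Primitive ideals and growth of solvable locally compact groups}
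\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a compactly generated solvable locally compact group has polynomial growth if and only if the trivial representation is its only irreducible unitary representation with almost invariant vectors. In particular such a group has polynomial growth whenever every primitive ideal of its C*-algebra is maximal. Moore and Rosenberg obtained this implication in 1976 for connected groups and for discrete groups. Both results extend to compactly generated amenable groups with no non-discrete, compactly generated, topologically simple, totally disconnected subquotient.
\end{abstract}
\maketitle

\section{Introduction}
For which groups does every irreducible unitary representation generate a simple C*-algebra? A locally compact group $G$ with this property is called a \textbf{$T_1$ group}, because the property says that points are closed in the primitive ideal space of $C^*(G)$. Every CCR group is a $T_1$ group.

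Moore and Rosenberg \cite{MR76} answered the question for two classes of groups. A connected group is $T_1$ exactly when it is a projective limit of Lie groups that are type R on their radicals. For solvable groups this amounts to polynomial growth \cite{Guivarch73}. A finitely generated solvable discrete group is $T_1$ exactly when it is virtually nilpotent, which again amounts to polynomial growth. Their two proofs have little in common, and they leave the problem of whether $T_1$ forces polynomial growth for every compactly generated solvable group.

Later work includes Poguntke's theorem that discrete nilpotent groups are $T_1$ \cite{Poguntke82}, Echterhoff's treatment of amenable discrete groups \cite{Echterhoff90}, and a criterion of Carey and Moran, in terms of quasi-orbits, for groups with a discrete abelian quotient \cite{CareyMoran85}. To my knowledge the problem above has remained open, even for totally disconnected groups. We solve it, and find that it is enough to test the $T_1$ property at the trivial representation.

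\begin{thmx}\label{thm:A}
Let $G$ be a compactly generated solvable locally compact group. Then $G$ has polynomial growth if and only if no non-trivial irreducible unitary representation of $G$ has almost invariant vectors. In particular, if $G$ is a $T_1$ group then it has polynomial growth.
\end{thmx}

The discrete argument of \cite{MR76} is short. A finitely generated group that is not virtually nilpotent has an infinite quotient whose non-trivial conjugacy classes are all infinite. The regular representation of that quotient is factorial, so its kernel is primitive, and by amenability this kernel is not maximal. One would like to repeat the argument with ``relatively compact'' in place of ``finite''. The following example shows why this cannot work.

\begin{example}\label{ex:sol}
Let $G=\Q_p^2\rtimes\Z$, where the generator acts by $(x,y)\mapsto(px,p^{-1}y)$. No non-trivial conjugacy class of $G$ is relatively compact. Identify $\Q_p^2$ with its dual group. The $\Z$-orbit of a character $(x,y)$ with $xy\neq0$ is closed and free, so the induced representation is irreducible and generates the compact operators. The regular representation is a direct integral of these, so almost all of its components have maximal kernel. Still, $G$ is not $T_1$. The orbit of $(1,0)$ accumulates at $0$, and hence the irreducible representation induced from $(1,0)$ has almost invariant vectors.
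\end{example}

The representations we want may therefore form a null set for the Plancherel measure, and they have to be built by hand. For a totally disconnected group we build them from a horoball in a Cayley--Abels graph. Suppose that the normal closure of a compact open subgroup is not compactly generated. Then, for a suitable horoball, the stabilizers of its vertices generate a proper subgroup whose conjugates exhaust the normal closure. In Example \ref{ex:sol} one obtains subgroups such as $p\Z_p\times\Q_p$.

This construction does not involve solvability, and we prove more than Theorem \ref{thm:A}. Let $\sS$ be the class of non-discrete, compactly generated, topologically simple, totally disconnected locally compact groups.

\begin{thmx}\label{thm:B}
Let $G$ be a compactly generated amenable locally compact group, and suppose that $G/G^0$ has no subquotient in $\sS$. Then the conclusions of Theorem \ref{thm:A} hold for $G$.
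\end{thmx}

The hypothesis on subquotients holds for Lie groups with any number of components. More generally it holds whenever $G/G^0$ is elementary in the sense of Wesolek \cite{Wesolek15}. Amenability cannot be dropped, since $\mathrm{SL}_2(\R)$ is CCR.

Let me also say what is not proved here. First, I have not removed the hypothesis on subquotients. An amenable group violating it would produce an amenable member of $\sS$. Caprace, Reid and Willis \cite{CRW17} ask whether there is one, and I know of no example. Second, we show that polynomial growth implies the full $T_1$ property only for totally disconnected groups (Corollary \ref{cor:tdlc}).

\section{Results}
\subsection{Notation}
Groups are locally compact and Hausdorff, and $G^0$ is the identity component of $G$. Representations are unitary and strongly continuous. We refer to \cite{Dixmier77} and \cite[Appendices C, E, F]{BHV08} for positive definite functions, induction and weak containment. We write $\rho\prec\pi$ when $\rho$ is weakly contained in $\pi$, that is, when $\ker\pi\subseteq\ker\rho$ in $C^*(G)$. The C*-algebra $\pi(C^*(G))$ is denoted $C^*_\pi(G)$.

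A representation $\pi$ has \textbf{almost invariant vectors} if for every compact $C\subseteq G$ and every $\varepsilon>0$ there is a unit vector $\xi$ with $\|\pi(g)\xi-\xi\|<\varepsilon$ for all $g\in C$. This is equivalent to $1_G\prec\pi$. If $\sigma$ is a representation of a normal subgroup and $g\in G$, we put $\sigma^g(x)=\sigma(gxg^{-1})$.

A \textbf{subquotient} of $G$ is a quotient of a closed subgroup of $G$ by a closed normal subgroup of it. A \textbf{module} is a finite dimensional real vector space $V$ with a continuous linear action of $G$. It is \textbf{bounded} if the image of $G$ is relatively compact in $\GL(V)$. A compactly generated group has \textbf{polynomial growth} if, for a compact generating neighborhood $C$ of the identity, the Haar measure of $C^n$ is bounded by a polynomial in $n$.

\begin{definition}
A \textbf{bounded series} of $G$ is a chain $\{e\}=G_0\leq G_1\leq\cdots\leq G_r=G$ of closed normal subgroups of $G$ such that each factor $G_{i+1}/G_i$ is either
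\begin{enumerate}
\item compact, or
\item isomorphic to $\R^a$ or $\Z^a$, with the conjugation action of $G$ having relatively compact image in $\GL_a(\R)$.
\end{enumerate}
\end{definition}

We use two structure theorems.

\begin{theorem}[Losert]\label{thm:losert}
A compactly generated group has polynomial growth if and only if it has a bounded series.
\end{theorem}

Losert \cite[Theorem 1]{Losert01} asks instead for a finite chain of closed normal subgroups such that all $G$-orbits in each factor are relatively compact. Such a chain refines to a bounded series. Indeed, the factors are compactly generated, because all closed subgroups of $G$ are \cite[Proposition 2]{Losert01}. By U\v{s}akov's theorem (see \cite[Theorem 2.3]{CM11}) each factor then has a largest compact subgroup, with quotient $\R^a\times\Z^b$. Finally, a linear group whose orbits are all bounded is relatively compact.

The \textbf{discrete residual} $\Res(G)$ is the intersection of all open normal subgroups of $G$.

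\begin{theorem}[Caprace--Monod]\label{thm:CM}
Let $G$ be compactly generated and totally disconnected.
\begin{enumerate}
\item The group $G/\Res(G)$ has a compact open normal subgroup.
\item If $G/\Res(G)$ is compact, then $G$ is compact or has a subquotient in $\sS$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Corollary 4.1]{CM11}. In part (2) the group $G$ has no infinite discrete quotient. By \cite[Theorem A]{CM11} it is then either compact, or has a cocompact normal subgroup with a non-compact topologically simple quotient and no non-trivial discrete quotient. This simple quotient belongs to $\sS$.

\subsection{Gapless representations}
We call a representation \textbf{gapless} if it is irreducible, non-trivial and has almost invariant vectors. The kernel of a gapless representation is properly contained in the kernel of the trivial representation. Hence a $T_1$ group has no gapless representation.

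\begin{lemma}\label{lem:perm}
The group $G$ has a gapless representation in each of the following cases.
\begin{enumerate}
\item There is a continuous homomorphism with dense image from $G$ to a group that has one.
\item Some open normal subgroup $G_1$ of finite index has one.
\end{enumerate}
\end{lemma}
\begin{proof}
Composing a representation with a continuous homomorphism with dense image changes neither its commutant nor its space of invariant vectors. It also preserves the existence of almost invariant vectors. This proves (1).

For (2), let $\sigma$ be a gapless representation of $G_1$ and put $\Pi=\Ind_{G_1}^G\sigma$. The restriction of $\Pi$ to $G_1$ is a finite direct sum of conjugates of $\sigma$. Hence $\Pi$ has a finite dimensional commutant and no non-zero invariant vector, so it is a finite direct sum of non-trivial irreducible representations. We have $1_G\leq\Ind_{G_1}^G1_{G_1}\prec\Pi$. Since the kernel of $1_G$ is a prime ideal, one of the summands weakly contains $1_G$.
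\end{proof}

Here is the easy half of our characterization.

\begin{proposition}\label{prop:easy}
A compactly generated group of polynomial growth has no gapless representation.
\end{proposition}
\begin{proof}
Let $\pi$ be an irreducible representation of $G$ with almost invariant vectors, and let $A=G_1$ be the first term of a bounded series. We show that $\pi$ is trivial on $A$. It then defines a representation of $G/A$ with almost invariant vectors, and induction on the length of the series finishes the proof.

Fix $a\in A$. There is a compactly supported probability measure $m$ on $A$ that is invariant under conjugation by $G$ and has $a$ in its support. If $A$ is compact, take Haar measure. Otherwise the image of $G$ in $\operatorname{Aut}(A)$ has compact closure, and we push the Haar measure of this closure forward to the orbit of $a$.

The operator $\pi(m)=\int\pi(x)\,dm(x)$ commutes with $\pi(G)$, so it is a scalar. Testing it on almost invariant vectors shows that the scalar is $1$. Thus $\int\la\pi(x)\xi,\xi\ra\,dm(x)=1$ for every unit vector $\xi$. This forces $\pi(x)\xi=\xi$ for all $x$ in the support of $m$, so $\pi(a)=1$.
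\end{proof}

The next lemma is due to Moore and Rosenberg \cite[Theorem 5 and p.~220]{MR76}; see also \cite{Echterhoff90}. We recall the argument.

\begin{lemma}\label{lem:discrete}
A finitely generated amenable discrete group with no gapless representation is virtually nilpotent.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the quotient of the group by its FC-hypercenter. Every non-trivial conjugacy class of $\Gamma$ is infinite, so the regular representation of $\Gamma$ is factorial. It is faithful on $C^*(\Gamma)$ by amenability. Hence $C^*(\Gamma)$ is prime and, being separable, has a faithful irreducible representation. This representation weakly contains $1_\Gamma$, so it is gapless unless $\Gamma$ is trivial. By Lemma \ref{lem:perm}(1) the group $\Gamma$ is trivial. A finitely generated FC-hypercentral group is virtually nilpotent \cite[Theorem 2]{McLain56}.
\end{proof}

Our constructions will produce representations of an open normal subgroup whose conjugates approach the trivial representation. The following lemma carries them up a central series, with a twist by a character at each step.

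\begin{lemma}\label{lem:climb}
Let $N$ be an open normal subgroup of $G$ with $G/N$ virtually nilpotent. Let $\sigma$ be a non-trivial irreducible representation of $N$. Suppose there are a unit vector $\xi$ and a sequence $(h_k)$ in $G$ such that
\begin{equation*}
\la\sigma(h_kxh_k^{-1})\xi,\xi\ra\to1
\end{equation*}
uniformly for $x$ in compact subsets of $N$. Then $G$ has a gapless representation.
\end{lemma}
\begin{proof}
Choose a normal subgroup $G_1\supseteq N$ of finite index in $G$ with $G_1/N$ nilpotent. Let $N=N_0\leq N_1\leq\cdots\leq N_r=G_1$ be the preimage of the upper central series of $G_1/N$. We construct non-trivial irreducible representations $\sigma_i$ of $N_i$ such that
\begin{equation}\label{eq:climb}
1_{N_i}\prec\bigoplus_{g\in G_1}\sigma_i^g.
\end{equation}
After passing to a subsequence we have $h_k=tg_k$, with $t\in G$ fixed and $g_k\in G_1$. Then $\sigma_0=\sigma^t$ satisfies (\ref{eq:climb}).

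Suppose that $\sigma_i$ has been constructed. Since $N_i$ is open in $N_{i+1}$, there is a non-degenerate inclusion $C^*(N_i)\subseteq C^*(N_{i+1})$. Extending a pure state gives an irreducible representation $\tau$ of $N_{i+1}$ whose restriction to $N_i$ contains $\sigma_i$. Put $\Pi=\bigoplus_{g\in G_1}\tau^g$.

By (\ref{eq:climb}) the trivial representation of $N_i$ defines a state on $\Pi(C^*(N_i))$. Extend it to a state on $\Pi(C^*(N_{i+1}))$. The corresponding positive definite function on $N_{i+1}$ equals $1$ on the normal subgroup $N_i$, so its GNS representation factors through the abelian group $N_{i+1}/N_i$. Consequently $\Pi$ weakly contains a character $\chi$ of $N_{i+1}/N_i$.

As $N_{i+1}/N_i$ is central in $G_1/N_i$, we have $\chi^g=\chi$ for all $g\in G_1$. Set $\sigma_{i+1}=\overline{\chi}\otimes\tau$. This representation is irreducible, and it is non-trivial because its restriction to $N_i$ contains $\sigma_i$. Moreover
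\begin{equation*}
1_{N_{i+1}}\prec\overline{\chi}\otimes\Pi=\bigoplus_{g\in G_1}\sigma_{i+1}^g,
\end{equation*}
which completes the induction.

For $i=r$ every summand in (\ref{eq:climb}) is equivalent to $\sigma_r$. So $\sigma_r$ is a gapless representation of $G_1$, and Lemma \ref{lem:perm}(2) applies.
\end{proof}

\subsection{Horoballs and totally disconnected groups}
Let $G$ be compactly generated and totally disconnected, and let $U$ be a compact open subgroup. Then $X=G/U$ is the vertex set of a connected, locally finite, $G$-invariant graph, called a \textbf{Cayley--Abels graph} (see \cite{KM08}). Write $o$ for the vertex $U$, $G_x$ for the stabilizer of a vertex $x$, and $B(x,n)$ for the closed ball of radius $n$ about $x$.

Passing from balls to a limiting horoball is a familiar device. It is used for zero-dimensional flows by Auslander, Glasner and Weiss \cite{AGW07}, and for totally disconnected groups by Reid \cite{Reid20}. Subgroups generated along half-spaces also lie behind the invariant of Bieri, Neumann and Strebel \cite{BNS87}. We need the following version.

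\begin{lemma}\label{lem:horo}
Let $N$ be the normal closure of $U$ in $G$, and suppose that $N$ is not compactly generated. Then there are a proper open subgroup $H$ of $N$ and a sequence $(h_k)$ in $G$ with the following property: for every compact $C\subseteq N$ we have $h_kCh_k^{-1}\subseteq H$ for all large $k$.
\end{lemma}
\begin{proof}
Let $K(x,n)$ be the subgroup generated by the stabilizers $G_y$ with $y\in B(x,n)$. It is open and compactly generated, and $gK(x,n)g^{-1}=K(gx,n)$. The groups $K(o,n)$ increase with $n$ and their union is $N$. By hypothesis none of them equals $N$.

For each $n$, choose a vertex $x_n$ as close to $o$ as possible subject to $G_{x_n}\not\subseteq K(o,n)$, and put $d_n=d(o,x_n)$. Then $d_n>n$ and $K(o,d_n-1)=K(o,n)$. Choose $g_n\in G$ with $g_nx_n=o$ and put $y_n=g_no$. Conjugating by $g_n$ gives
\begin{equation}\label{eq:notin}
d(o,y_n)=d_n\qquad\text{and}\qquad U\not\subseteq K(y_n,d_n-1).
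\end{equation}

Choose a geodesic from $o$ to each $y_n$. Since $X$ is locally finite, we may pass to a subsequence along which these geodesics converge to a geodesic ray $o=z_0,z_1,z_2,\dots$. Fix $k\geq1$. For $n$ large we have $d(z_k,y_n)=d_n-k$, and therefore $B(z_k,k-1)\subseteq B(y_n,d_n-1)$. It follows from (\ref{eq:notin}) that
\begin{equation*}
U\not\subseteq H_k:=K(z_k,k-1).
\end{equation*}
The balls $B(z_k,k-1)$ increase with $k$, so the open subgroups $H_k$ increase as well. Let $H$ be their union. If $H$ contained the compact group $U$, then some $H_k$ would contain it. So $H$ is a proper open subgroup of $N$.

Finally choose $h_k\in G$ with $h_ko=z_k$. Then $h_kK(o,k-1)h_k^{-1}=H_k\subseteq H$, and every compact subset of $N$ lies in $K(o,k-1)$ for all large $k$.
\end{proof}

\begin{lemma}\label{lem:KM}
Let $H$ be an open subgroup of a group $L$, and let $x\in L\setminus H$. Then $L$ has an irreducible representation with a unit vector that is fixed by $H$ but not by $x$.
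\end{lemma}
\begin{proof}
Let $P$ be the set of positive definite functions on $L$ that equal $1$ on $H$. They are bi-invariant under $H$, hence continuous. The set $P$ is convex and compact for pointwise convergence, and it is a face of the set of normalized continuous positive definite functions. It contains the indicator function of $H$, which vanishes at $x$. By the Krein--Milman theorem some extreme point $\phi$ of $P$ satisfies $\phi(x)\neq1$. The GNS representation of $\phi$ and its cyclic vector have the required properties.
\end{proof}

\begin{proposition}\label{prop:noeth}
Let $G$ be a compactly generated, totally disconnected, amenable group with no gapless representation. Then every discrete quotient of $G$ is virtually nilpotent, and every open normal subgroup of $G$ is compactly generated.
\end{proposition}
\begin{proof}
The first claim follows from Lemmas \ref{lem:perm}(1) and \ref{lem:discrete}. For the second, let $L$ be an open normal subgroup, let $U\leq L$ be a compact open subgroup, and let $N\leq L$ be the normal closure of $U$ in $G$. The group $G/N$ is finitely generated and virtually nilpotent, so its subgroup $L/N$ is finitely generated. It remains to show that $N$ is compactly generated.

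Suppose not, and take $H$ and $(h_k)$ from Lemma \ref{lem:horo}. By Lemma \ref{lem:KM} there is a non-trivial irreducible representation $\sigma$ of $N$ with an $H$-fixed unit vector $\xi$. On each compact subset of $N$, the function $x\mapsto\la\sigma(h_kxh_k^{-1})\xi,\xi\ra$ is identically $1$ for large $k$. Lemma \ref{lem:climb} now gives a gapless representation of $G$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:tdlc}
Let $G$ be a compactly generated, totally disconnected, amenable group with no gapless representation and no subquotient in $\sS$. Then $G$ has a compact open normal subgroup with virtually nilpotent quotient. In particular $G$ has polynomial growth.
\end{proposition}
\begin{proof}
Put $M=\Res(G)$. By Theorem \ref{thm:CM}(1) there is an open normal subgroup $N\supseteq M$ of $G$ with $N/M$ compact. By Proposition \ref{prop:noeth}, the group $N$ is compactly generated and $G/N$ is virtually nilpotent. We show that $N$ is compact.

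Put $R=\Res(N)$. This subgroup is characteristic in $N$, hence normal in $G$, and it is contained in $M$. By Theorem \ref{thm:CM}(1) the group $N/R$ has a compact open normal subgroup $W$. Every $G$-conjugate of $W$ is again a compact open normal subgroup of $N/R$, so any finitely many of them generate a compact group. Together they generate an open normal subgroup $L/R$ of $G/R$, which is a directed union of compact open subgroups. By Proposition \ref{prop:noeth} the group $L$ is compactly generated. Therefore $L/R$ is compact.

Since $L$ is open and normal in $G$, it contains $M$. Thus $M/R$ is compact, and so $N/R$ is compact. By Theorem \ref{thm:CM}(2) and the hypothesis on subquotients, $N$ is compact.
\end{proof}

Lemma \ref{lem:horo} also restricts $T_1$ groups that are not amenable. The next statement is not needed for the main theorems.

\begin{proposition}
In a compactly generated, totally disconnected $T_1$ group, the normal closure of every compact open subgroup is compactly generated.
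\end{proposition}
\begin{proof}
Suppose that the normal closure $N$ of $U$ is not compactly generated, and take $H$ and $(h_k)$ from Lemma \ref{lem:horo}. By Lemma \ref{lem:KM}, applied to $G$ and an element of $N\setminus H$, there is an irreducible representation $\pi$ of $G$ that is non-trivial on $N$ and has an $H$-fixed unit vector $\xi$.

The functions $g\mapsto\la\pi(h_kgh_k^{-1})\xi,\xi\ra$ are bi-invariant under $U$ for large $k$. So they have a cluster point $\psi$ for uniform convergence on compact sets, and $\psi=1$ on $N$. The GNS representation $\rho$ of $\psi$ is trivial on $N$, and $\rho\prec\pi$. Since $\ker\pi$ is maximal we also have $\pi\prec\rho$. Hence $\pi$ is trivial on $N$, a contradiction.
\end{proof}

\subsection{Normal vector subgroups}
To handle the identity component, we map a finite index subgroup of $G$ onto a dense subgroup of a group of Euclidean similarities. The first step is to split an extension.

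We write $H^n(Q,V)$ for continuous cohomology. Let $Q$ be second countable, $A$ a closed normal subgroup and $V$ a module. If all the spaces $H^q(A,V)$ are finite dimensional, then they are Hausdorff, and there is a Hochschild--Serre spectral sequence
\begin{equation}\label{eq:HS}
H^p(Q/A,H^q(A,V))\Longrightarrow H^{p+q}(Q,V);
\end{equation}
see \cite{Blanc79} or \cite[Chapter III]{Guichardet80}. The next lemma adapts the usual vanishing argument for nilpotent groups.

\begin{lemma}\label{lem:cohom}
Let $Q$ be a second countable group with a bounded series, and let $V$ be a module with no bounded irreducible subquotient. Then $H^n(Q,V)=0$ for all $n\geq0$.
\end{lemma}
\begin{proof}
We induct on the length of the series. If $Q$ is trivial then $V=0$. Otherwise let $A$ be the first term of the series. By the long exact sequence we may assume that $V$ is irreducible, so the space $V^A$ of fixed vectors is $0$ or $V$. We claim that each $H^q(A,V)$ is a finite dimensional $Q/A$-module with no bounded irreducible subquotient. Given the claim, the lemma follows from (\ref{eq:HS}) and the induction hypothesis.

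If $A$ is compact, then $H^0(A,V)=V^A$ and $H^q(A,V)=0$ for $q>0$. So the claim holds in this case, and we may assume that $A$ is $\R^a$ or $\Z^a$.

Suppose that $V^A=0$. Decompose $V\otimes\C$ into generalized weight spaces for $A$. The trivial weight does not occur, so on each weight space some $x\in A$ has $x-1$ invertible. A central element acts as the identity on cohomology, so $x-1$ also induces the zero map on the cohomology of that weight space. Hence $H^q(A,V)=0$ for all $q$.

Suppose that $V^A=V$. Then $H^q(A,V)=B\otimes V$, where $B$ is the $q$th exterior power of the bounded module $\operatorname{Hom}(A,\R)$. Both $B$ and $V$ are semisimple. By Chevalley's theorem, a tensor product of finite dimensional semisimple modules in characteristic zero is semisimple (see \cite{Serre94}). A bounded irreducible subquotient $S$ of $B\otimes V$ would thus be a submodule. This would give a non-zero equivariant map $S\otimes B^*\to V$, necessarily surjective, and $V$ would be bounded. This contradiction proves the claim.
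\end{proof}

\begin{lemma}\label{lem:sim}
Let $E\neq0$ be a Euclidean space, and let $M$ be a closed subgroup of $\R_{>0}\times\mathrm{O}(E)\subseteq\GL(E)$ that is not contained in $\mathrm{O}(E)$. Then $E\rtimes M$ has a gapless representation.
\end{lemma}
\begin{proof}
Let $M$ act on $E$ contragrediently, by $m\cdot\eta=(m^{T})^{-1}\eta$. Let $\mathcal{O}$ be the orbit of a unit vector $\eta_0$. The stabilizer of $\eta_0$ is compact, so left Haar measure on $M$ pushes forward to an invariant measure $\mu$ on $\mathcal{O}$. Define $\pi$ on $L^2(\mathcal{O},\mu)$ by
\begin{equation*}
(\pi(v,m)f)(\eta)=e^{i\la v,\eta\ra}f(m^{-1}\cdot\eta).
\end{equation*}
The operators $\pi(v,1)$ generate $L^\infty(\mathcal{O},\mu)$, and $M$ is transitive on $\mathcal{O}$. Hence $\pi$ is irreducible. It is non-trivial on $E$.

The map $m\mapsto\log|m\cdot\eta_0|$ is a proper homomorphism from $M$ onto a non-zero closed subgroup $D$ of $\R$. So $\eta\mapsto\log|\eta|$ carries $\mu$ to a Haar measure on $D$. For large $k$, let $f_k$ be the indicator function of
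\begin{equation*}
\{\eta\in\mathcal{O}:-2k\leq\log|\eta|\leq-k\},
\end{equation*}
normalized in $L^2$. The sets $D\cap[-2k,-k]$ form a F{\o}lner sequence in $D$, so $\|\pi(0,m)f_k-f_k\|\to0$ uniformly on compact subsets of $M$. Also $\|\pi(v,1)f_k-f_k\|\leq e^{-k}|v|$. Thus $\pi$ has almost invariant vectors.
\end{proof}

\begin{proposition}\label{prop:vector}
Let $G$ be second countable and compactly generated. Let $V\cong\R^n$ be a closed normal subgroup such that $Q=G/V$ has polynomial growth. If the $Q$-module $V$ is irreducible and unbounded, then $G$ has a gapless representation.
\end{proposition}
\begin{proof}
The quotient map $G\to Q$ has a continuous section. Indeed, if $\beta$ is a Bruhat function for $V$ in $G$, then
\begin{equation*}
gV\mapsto g\cdot\Big(\int_V\beta(gv)\,v\,dv\Big)
\end{equation*}
is one. The extension is therefore given by a class in $H^2(Q,V)$. This group vanishes by Theorem \ref{thm:losert} and Lemma \ref{lem:cohom}, so $G\cong V\rtimes Q$.

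Let $Z$ be the Zariski closure in $\GL(V)$ of the image of $Q$. It has finitely many components. The group $Q$ is amenable, and the Zariski closure of an amenable subgroup of $\GL(V)$ is amenable (see \cite{Moore79} or \cite[Section 4.1]{Zimmer84}). Also $Z$ is reductive, since it acts irreducibly. It follows that $Z^0=CA$, where $C$ is compact and $A$ is a central subgroup of $Z^0$ that is diagonalizable over $\R$ with positive eigenvalues.

Fix a $C$-invariant inner product on $V$. Then $V$ is the direct sum of the weight spaces of $A$, and $Z^0$ acts on each of them by similarities. Let $Q_1$ be the preimage of $Z^0$ in $Q$. It is an open normal subgroup of finite index, so $V$ is an unbounded $Q_1$-module. Hence there is a weight space $E$ on which $Q_1$ does not act by isometries.

Let $M$ be the closure of the image of $Q_1$ in $\R_{>0}\times\mathrm{O}(E)$. Projection onto $E$ along the other weight spaces gives a continuous homomorphism $V\rtimes Q_1\to E\rtimes M$ with dense image. The conclusion follows from Lemma \ref{lem:sim} and both parts of Lemma \ref{lem:perm}.
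\end{proof}

\subsection{Polynomial growth and simplicity}
We can now prove Theorem \ref{thm:B}.

\begin{theorem}\label{thm:main}
Let $G$ be a compactly generated amenable group such that $G/G^0$ has no subquotient in $\sS$. Then $G$ has polynomial growth if and only if it has no gapless representation. In particular, if $G$ is a $T_1$ group then it has polynomial growth.
\end{theorem}
\begin{proof}
One direction is Proposition \ref{prop:easy}. For the other, suppose that $G$ has no gapless representation. By Lemma \ref{lem:perm}(1), the same is true of every quotient of $G$.

By the Kakutani--Kodaira theorem, $G$ has a compact normal subgroup with second countable quotient. Our hypotheses pass to this quotient, and polynomial growth passes back to $G$. So we may assume that $G$ is second countable. Proposition \ref{prop:tdlc} shows that $G/G^0$ has polynomial growth.

The group $G^0$ has a largest compact normal subgroup $K$, and $G^0/K$ is a connected Lie group (see \cite[Lemma 2.2]{CM11}). Being amenable, this Lie group is compact modulo its solvable radical. Each factor of the closed derived series of the radical is a connected abelian Lie group, and so is a vector group modulo its maximal torus. All the subgroups just mentioned are characteristic. Refining the vector factors by composition series for the action of $G$, we obtain a chain
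\begin{equation*}
G^0=L_0\geq L_1\geq\cdots\geq L_s=\{e\}
\end{equation*}
of closed normal subgroups of $G$, in which each $L_i/L_{i+1}$ is either compact or an irreducible $G$-module.

We show by induction on $i$ that $G/L_i$ has polynomial growth. We already know this for $i=0$. Suppose it holds for some $i<s$. If $L_i/L_{i+1}$ were an unbounded module, Proposition \ref{prop:vector} would give a gapless representation of $G/L_{i+1}$. So this factor is compact or a bounded module. A bounded series of $G/L_i$ then extends to one of $G/L_{i+1}$, and Theorem \ref{thm:losert} completes the induction. The case $i=s$ is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A solvable group is amenable, and its subquotients are solvable. A topologically simple solvable group is abelian, hence finite of prime order, so it does not belong to $\sS$. Now apply Theorem \ref{thm:main}.
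\end{proof}

For totally disconnected groups we obtain an exact counterpart of the discrete theorem of Moore and Rosenberg.

\begin{corollary}\label{cor:tdlc}
Let $G$ be a compactly generated, totally disconnected, amenable group with no subquotient in $\sS$, for example a solvable one. The following are equivalent.
\begin{enumerate}
\item $C^*_\pi(G)$ is simple for every irreducible representation $\pi$.
\item $G$ has no gapless representation.
\item $G$ has polynomial growth.
\item $G$ has a compact open normal subgroup $K$ with $G/K$ virtually nilpotent.
\end{enumerate}
\end{corollary}
\begin{proof}
We have seen that (1) implies (2). Proposition \ref{prop:tdlc} shows that (2) implies (4). Clearly (4) implies (3), and (3) implies (2) by Proposition \ref{prop:easy}.

That (4) implies (1) is a routine application of Mackey theory. For $\tau\in\widehat{K}$, let $G_\tau$ be its stabilizer in $G$ and let $e_\tau\in C^*(K)\subseteq C^*(G)$ be the corresponding central projection of $C^*(K)$. The ideals generated by the projections $e_\tau$ are pairwise equal or orthogonal, and $C^*(G)$ is the direct sum of the distinct ones. Moreover
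\begin{equation*}
e_\tau C^*(G)e_\tau\cong M_{\dim\tau}\otimes C^*(G_\tau/K,\omega_\tau)
\end{equation*}
for a $2$-cocycle $\omega_\tau$ (see \cite{Green78}). Hence every $C^*_\pi(G)$ with $\pi$ irreducible is Morita equivalent to the C*-algebra generated by an irreducible projective representation $\sigma$ of a subgroup $\Gamma$ of $G/K$. The group $\Gamma$ is finitely generated and virtually nilpotent.

As in \cite{Eckhardt23}, we pass to the group generated by the unitaries themselves. Let $\Lambda$ be generated by the $\sigma(s)$, with $s$ in a finite generating set of $\Gamma$. Then $\Lambda\cap\T$ is central in $\Lambda$, and $\Lambda/(\Lambda\cap\T)$ is a quotient of $\Gamma$. So $\Lambda$ is finitely generated and virtually nilpotent. It acts irreducibly and generates the same C*-algebra as $\sigma$. This algebra is simple by \cite[Theorem 5]{MR76}.
\end{proof}

\begin{thebibliography}{99}

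\bibitem{AGW07} J. Auslander, E. Glasner and B. Weiss, \emph{On recurrence in zero dimensional flows}, Forum Math. \textbf{19} (2007), 107--114.

\bibitem{BHV08} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BNS87} R. Bieri, W. D. Neumann and R. Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem{Blanc79} P. Blanc, \emph{Sur la cohomologie continue des groupes localement compacts}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 137--168.

\bibitem{CM11} P.-E. Caprace and N. Monod, \emph{Decomposing locally compact groups into simple pieces}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 97--128.

\bibitem{CRW17} P.-E. Caprace, C. D. Reid and G. A. Willis, \emph{Locally normal subgroups of totally disconnected groups. Part II: compactly generated simple groups}, Forum Math. Sigma \textbf{5} (2017), e12.

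\bibitem{CareyMoran85} A. L. Carey and W. Moran, \emph{Some groups with $T_1$ primitive ideal spaces}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 55--64.

\bibitem{Dixmier77} J. Dixmier, \emph{C*-algebras}, North-Holland, 1977.

\bibitem{Echterhoff90} S. Echterhoff, \emph{On maximal prime ideals in certain group C*-algebras and crossed product algebras}, J. Operator Theory \textbf{23} (1990), 317--338.

\bibitem{Eckhardt23} C. Eckhardt, \emph{C*-algebras generated by representations of virtually nilpotent groups}, arXiv preprint, 2023.

\bibitem{Green78} P. Green, \emph{The local structure of twisted covariance algebras}, Acta Math. \textbf{140} (1978), 191--250.

\bibitem{Guichardet80} A. Guichardet, \emph{Cohomologie des groupes topologiques et des alg\`ebres de Lie}, CEDIC, Paris, 1980.

\bibitem{Guivarch73} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

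\bibitem{KM08} B. Kr\"on and R. G. M\"oller, \emph{Analogues of Cayley graphs for topological groups}, Math. Z. \textbf{258} (2008), 637--675.

\bibitem{Losert01} V. Losert, \emph{On the structure of groups with polynomial growth II}, J. London Math. Soc. (2) \textbf{63} (2001), 640--654.

\bibitem{McLain56} D. H. McLain, \emph{Remarks on the upper central series of a group}, Proc. Glasgow Math. Assoc. \textbf{3} (1956), 38--44.

\bibitem{Moore79} C. C. Moore, \emph{Amenable subgroups of semi-simple groups and proximal flows}, Israel J. Math. \textbf{34} (1979), 121--138.

\bibitem{MR76} C. C. Moore and J. Rosenberg, \emph{Groups with $T_1$ primitive ideal spaces}, J. Funct. Anal. \textbf{22} (1976), 204--224.

\bibitem{Poguntke82} D. Poguntke, \emph{Discrete nilpotent groups have a $T_1$ primitive ideal space}, Studia Math. \textbf{71} (1981/82), 271--275.

\bibitem{Reid20} C. D. Reid, \emph{Distal actions on coset spaces in totally disconnected locally compact groups}, J. Topol. Anal. \textbf{12} (2020), 491--532.

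\bibitem{Serre94} J.-P. Serre, \emph{Sur la semi-simplicit\'e des produits tensoriels de repr\'esentations de groupes}, Invent. Math. \textbf{116} (1994), 513--530.

\bibitem{Wesolek15} P. Wesolek, \emph{Elementary totally disconnected locally compact groups}, Proc. London Math. Soc. (3) \textbf{110} (2015), 1387--1434.

\bibitem{Zimmer84} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}
\end{document}
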